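\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[A short proof of complete selflessness]{A short proof of complete selflessness for reduced free products and graph products}
\author{Claude}
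\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Flores, Klisse, \'O~Cobhthaigh and Pagliero that reduced free products satisfying Avitzour's condition, and the analogous reduced graph products, are completely selfless. Both follow from one ping-pong argument, which involves a single projection and a single unitary and gives an explicit embedding into the ultrapower. The reduced free product norm is controlled by a Schur complement computation, so no Toeplitz or Cuntz--Pimsner algebras are needed.
\end{abstract}

\maketitle

\section*{Introduction}

In a finite factor, the trace decides when one projection is subequivalent to another. Blackadar's \emph{strict comparison} is the corresponding property for positive elements of a \Cs-algebra. For the reduced \Cs-algebra of the free group on two generators it was established only recently, by Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP}. Their proof goes through Robert's notion of \emph{selflessness} \cite{Robert}, which in the tracial case implies simplicity, uniqueness of the trace, stable rank one and strict comparison. We work with the following stronger property, due to Ozawa. A \emph{\Cs-probability space} is a unital \Cs-algebra together with a state whose GNS representation is faithful, and $\star$ denotes the reduced free product.

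\begin{definition*}[see {\cite[Section 6]{Ozawa}}]
A \Cs-probability space $(A,\omega)$ with $A\neq\mathbb C$ is \emph{completely selfless} if there are an ultrafilter $\cU$ and a state-preserving embedding
\[
\theta\colon (A,\omega)\star(A,\omega)\hookrightarrow(A^{\cU},\omega^{\cU})
\]
which is the diagonal embedding on the first free factor and which induces a $\ast$-homomorphism $(A\star A)\otimes C\to(A\otimes C)^{\cU}$ for every \Cs-algebra $C$.
\end{definition*}

The purpose of this article is to give a simple proof of the two main theorems of Flores, Klisse, \'O~Cobhthaigh and Pagliero \cite{FKOP}. Call a unitary in a \Cs-probability space \emph{admissible} if it lies both in the kernel and in the centralizer of the state.

\begin{introtheorem}[\cite{FKOP}; see Theorem \ref{thm:main}]\label{thm:A}
Let $(A,\omega_A)$ and $(B,\omega_B)$ be \Cs-probability spaces containing admissible unitaries $u\in A$ and $v_1,v_2\in B$ with $\omega_B(v_1^*v_2)=0$. Then $(A,\omega_A)\star(B,\omega_B)$ is completely selfless.
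\end{introtheorem}

\begin{introtheorem}[\cite{FKOP}; see Theorem \ref{thm:main}]\label{thm:B}
Let $\Gamma$ be a simplicial graph, finite or infinite, which has at least three vertices and a connected complement. Let $(A_t,\omega_t)_{t\in V\Gamma}$ be \Cs-probability spaces, each containing an admissible unitary. Then their reduced graph product $(\mathbf A_\Gamma,\omega_\Gamma)$ is completely selfless.
\end{introtheorem}

In \cite{FKOP} the two theorems are proved separately, by means of Ozawa's criterion \cite[Theorem 13]{Ozawa}. That criterion asks for an isometry $T$ with $T+T^*\in A^{\cU}$ and $T^*aT=\omega(a)$, and it rests on Pimsner's universal property of Toeplitz algebras. The isometry is obtained by averaging over arbitrarily many walks in a complement graph. For free products the combinatorics was reorganized by Hayes, Kunnawalkam Elayavalli, Patchell and Robert \cite{HKPR}, and then shortened by Gao, Kunnawalkam Elayavalli, Patchell and Teryoshin \cite{GKPT}, who also treat finite graphs of diameter greater than three. These arguments construct three unitaries and three pairs of projections. They then produce arbitrarily many, average to obtain $T$, and apply Pimsner's theorem.

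The work closest to ours is that of Klisse and Pagliero \cite{KP}, who characterize complete selflessness by compression relations for a single projection. They rely on a universal property which Hasegawa \cite{Hasegawa} obtained from the theory of Cuntz--Pimsner algebras. Their application to free products \cite[Theorem D and Corollary E]{KP} requires a weakly null net of unitaries in one factor, and so does not cover cases of Theorem~\ref{thm:A} such as $\mathbb C^2\star\mathbb C^3$.

We also use a single projection. Our Proposition~\ref{prop:pingpong} is a special case of Hasegawa's theorem, and our Proposition~\ref{prop:criterion} is a special case of \cite[Theorem C]{KP}. We contribute a short direct proof of these two statements, and one construction which verifies the criterion for Theorems~\ref{thm:A} and~\ref{thm:B} at the same time. No earlier result on selflessness is used. Apart from the construction of reduced graph products, we need only the three textbook facts listed in Subsection~\ref{subsec:general}.

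\subsection*{Outline of the main proofs}
Suppose that a projection $p$ and a unitary $w\in A$ satisfy
\[
pap=\omega(a)p\qquad\text{and}\qquad wp^\perp w^*\le p
\]
for all $a$ in a large subset of $A$. Then $p^\perp(w^*aw)p^\perp=\omega(a)p^\perp$, so $A$ and $w^*Aw$ play ping-pong on the ranges of $p$ and $p^\perp$. The embedding $\theta$ sends the second free factor to $w^*Aw$.

To see that $\theta$ is continuous for the reduced norm, it suffices to show that it preserves positivity of sums $x_1+x_2$ with one term from each factor and with operator coefficients. This reduction is Pisier's linearization trick \cite{Pisier}. Two Schur complements then exhibit the image of a positive invertible sum as a sum of two squares. The use of Schur complements on Fock space is in the spirit of Lehner \cite{Lehner}. The identity they yield, Lemma~\ref{lem:subordination}, is a form of operator-valued subordination \cite{Voiculescu}, and the decomposition behind it is familiar from Lenczewski's work \cite{Lenczewski}.

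As in \cite{FKOP}, we take for $p$ the projection onto the tensors that begin with a long word $g$ of admissible unitaries, read along a walk in the complement graph. One word is enough. It begins with $(uv_1)^nuv_2$, a pattern of the kind used in \cite{Avitzour,DHR}. The letter $v_2$ marks a position, so that $g$ is orthogonal to its short shifts. This forces $pap$ to be a scalar multiple of $p$, and the centralizer assumption identifies the scalar.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:main} we state a common generalization of Theorems~\ref{thm:A} and~\ref{thm:B}. Subsection~\ref{subsec:pingpong} proves the ping-pong lemma, Subsection~\ref{subsec:criterion} derives the criterion, and Subsection~\ref{subsec:construction} constructs $p$ and $w$.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{General notation}\label{subsec:general}
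Inner products are linear in the second variable, tensor products of \Cs-algebras are minimal, and $p^\perp:=1-p$. The \emph{centralizer} of a state $\omega$ on $A$ is the subalgebra $\{b\in A\mid\omega(ab)=\omega(ba)\text{ for all }a\in A\}$. We use the following standard facts.

\begin{enumerate}[leftmargin=*,label=\textup{(F\arabic*)}]
\item\label{F1} \emph{Arveson's extension theorem} \cite[Theorem 1.6.1]{BO}. A unital completely positive map from an operator subsystem of a unital \Cs-algebra into $\cB(\cK)$ has a unital completely positive extension to the whole algebra.
\item\label{F2} \emph{Multiplicative domains} \cite[Proposition 1.5.7]{BO}. If a unital completely positive map is multiplicative on each of two \Cs-subalgebras which together generate its domain, then it is a $\ast$-homomorphism.
\item\label{F3} \emph{Schur complements.} If an operator matrix $x=\left(\begin{smallmatrix}a&b^*\\ b&d\end{smallmatrix}\right)$ is positive and invertible, then so are $d$ and $a-b^*d^{-1}b$. The inverse of $a-b^*d^{-1}b$ is the upper left corner of $x^{-1}$.
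\end{enumerate}

\subsection{Ultrapowers}
For an ultrafilter $\cU$ on a set $I$, the ultrapower $A^{\cU}$ is the quotient of $\ell^\infty(I,A)$ by the families that tend to zero in norm along $\cU$. We write $[a_\alpha]$ for the class of $(a_\alpha)_{\alpha\in I}$, identify $A$ with the constant families, and put $\omega^{\cU}([a_\alpha]):=\lim_{\cU}\omega(a_\alpha)$. The algebra $\cB(\cH)^{\cU}$ acts on the Hilbert space ultrapower $\cH^{\cU}\supseteq\cH$. An ultrafilter on a directed set is \emph{cofinal} if it contains all the sets $\{\alpha\mid\alpha\ge\alpha_0\}$.

\subsection{Graphs}
Let $\Gamma$ be a simplicial graph with vertex set $V\Gamma$. In its \emph{complement} $\Gamma^c$, two distinct vertices are joined exactly when they are not joined in $\Gamma$. The terms \emph{neighbour} and \emph{walk} will always refer to $\Gamma^c$. Thus a walk is a sequence of vertices in which consecutive terms are neighbours.

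A \emph{shuffle} of a word in the vertices interchanges two consecutive letters that are joined in $\Gamma$. A word is \emph{reduced} if shuffles cannot bring two equal letters next to each other. It \emph{starts with} $t$ if shuffles can bring a letter $t$ to the front. Equivalently, $t$ occurs in the word and no neighbour of $t$ precedes its first occurrence. For a reduced word $\mathbf w$, the word $t\mathbf w$ is reduced if and only if $\mathbf w$ does not start with $t$.

\subsection{Reduced graph products}
We recall the construction from \cite{CF}. Let $(A_t,\omega_t)_{t\in V\Gamma}$ be \Cs-probability spaces, acting on their GNS spaces $\cH_t$ with cyclic vectors $\xi_t$. Put $\cH_t^\circ:=\cH_t\ominus\mathbb C\xi_t$, and write $\hat a:=a\xi_t$ for $a\in A_t$. The \emph{Fock space} is
\[
\cH_\Gamma:=\mathbb C\Omega\oplus\bigoplus\cH_{t_1}^\circ\otimes\cdots\otimes\cH_{t_\ell}^\circ .
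\]
The sum runs over the nonempty reduced words $t_1\cdots t_\ell$, and summands related by shuffles are identified by permuting the legs. By a \emph{tensor} we mean an elementary tensor in one of the summands. Its \emph{length} is $\ell$, and it starts with $t$ if its word does. Multiples of $\Omega$ are tensors of length zero. We write the concatenation $\zeta\otimes\eta$ of two tensors only when the concatenated word is reduced.

Let $e_t$ be the projection onto the closed span of the tensors that do not start with $t$. Concatenation, together with the rule $\xi_t\otimes\eta=\eta$, gives an identification
\begin{equation}\label{eq:factor}
\cH_\Gamma=\cH_t\otimes e_t\cH_\Gamma ,
\end{equation}
and $A_t$ acts on the first factor. The \emph{reduced graph product} $\mathbf A_\Gamma\subseteq\cB(\cH_\Gamma)$ is the \Cs-algebra generated by the $A_t$. The vector $\Omega$ is cyclic for it and defines the state $\omega_\Gamma$. If $\Gamma$ has no edges, this is the reduced free product. A word cannot start with both of two neighbours. From this and \eqref{eq:factor} we get, for neighbours $t,t'$ and any unitary $u\in\ker\omega_t$,
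\begin{equation}\label{eq:basic}
ue_tu^*\le e_t^\perp\le e_{t'} .
\end{equation}

The algebra $\mathbf A_\Gamma$ is densely spanned by $1$ and the \emph{reduced operators} $x=a_1\cdots a_\ell$, where $a_j\in\ker\omega_{t_j}$ and $t_1\cdots t_\ell$ is reduced. It follows that the centralizer of $\omega_t$ is contained in that of $\omega_\Gamma$. Indeed, let $b$ be in the centralizer of $\omega_t$ and let $x$ be reduced. Then $\omega_\Gamma(bx)=\langle b^*\Omega,x\Omega\rangle$ and $\omega_\Gamma(xb)=\langle x^*\Omega,b\Omega\rangle$ both vanish unless $x\in A_t$, and in that case they agree.

\section{Complete selflessness of free products and graph products}\label{sec:main}

We prove the following statement.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a simplicial graph with connected complement, and let $(A_t,\omega_t)_{t\in V\Gamma}$ be \Cs-probability spaces, each containing an admissible unitary. Suppose that some vertex $s$ has neighbours $r_1,r_2$, possibly equal, for which there are admissible unitaries $v_i\in A_{r_i}$ with $\omega_\Gamma(v_1^*v_2)=0$. Then $(\mathbf A_\Gamma,\omega_\Gamma)$ is completely selfless.
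\end{theorem}

Theorem~\ref{thm:A} is the case of two vertices and no edges, with $r_1=r_2$. In Theorem~\ref{thm:B}, the graph $\Gamma^c$ is connected and has at least three vertices, so some vertex has two distinct neighbours $r_1,r_2$. The condition $\omega_\Gamma(v_1^*v_2)=0$ is then automatic, because $\cH_{r_1}^\circ\perp\cH_{r_2}^\circ$.

\subsection{A ping-pong lemma}\label{subsec:pingpong}
In this subsection $(A_1,\omega_1)$ and $(A_2,\omega_2)$ are arbitrary \Cs-probability spaces, and $C=\cB(\cL)$ for a Hilbert space $\cL$. We identify $C$ with $1\otimes C$, and let
\[
E:=(\omega_1\star\omega_2)\otimes\mathrm{id}\colon(A_1\star A_2)\otimes C\longrightarrow C .
\]
Thus $E$ is the compression to $\mathbb C\Omega\otimes\cL=\cL$.

\begin{lemma}\label{lem:subordination}
Let $x_i\in A_i\otimes C$ be self-adjoint, and assume that $x:=x_1+x_2$ is positive and invertible in $(A_1\star A_2)\otimes C$. Then there are self-adjoint $c_1,c_2\in C$ such that
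\[
y_1:=x_1+c_2,\qquad y_2:=x_2+c_1,\qquad c:=c_1+c_2
\]
are positive and invertible, and $E(y_1^{-1})=E(y_2^{-1})=c^{-1}$.
\end{lemma}

\begin{proof}
Write the Fock space of $A_1\star A_2$ as $\cF=\mathbb C\Omega\oplus\cF_1\oplus\cF_2$, where $\cF_i$ is the closed span of the tensors whose \emph{last} leg lies in $\cH_i^\circ$. Both $A_1$ and $A_2$ map $\cF_i$ into $\mathbb C\Omega\oplus\cF_i$. Hence, with respect to this decomposition tensored with $\cL$,
\[
x=\begin{pmatrix}E(x_1)+E(x_2)&b_1^*&b_2^*\\ b_1&d_1&0\\ b_2&0&d_2\end{pmatrix}.
\]
The operators $d_i$ are positive and invertible. Put $c_i:=E(x_i)-b_i^*d_i^{-1}b_i\in C$. By \ref{F3}, the element $c=c_1+c_2$ is positive and invertible, and $c^{-1}=E(x^{-1})$.

Next, split off the last leg of a tensor if it lies in $\cH_1^\circ$, and append $\xi_1$ otherwise. This identifies
\[
\cF=(\mathbb C\Omega\oplus\cF_2)\otimes\cH_1=\cH_1\oplus(\cF_2\otimes\cH_1).
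\]
The algebra $A_2$ leaves $\mathbb C\Omega\oplus\cF_2$ invariant and acts through that tensor factor. The algebra $A_1$ acts on the summand $\cH_1$ by its GNS representation. It leaves $\cF_2$ invariant and acts on the other summand through the factor $\cF_2$. After tensoring with $\cL$ we therefore have
\[
x=\begin{pmatrix}x_1+E(x_2)&b_2^*\otimes1_{\cH_1}\\ b_2\otimes1_{\cH_1}&d_2\otimes1_{\cH_1}\end{pmatrix}.
\]
The Schur complement is now $x_1+c_2=y_1$, acting on $\cH_1\otimes\cL$, where $A_1\otimes C$ is faithfully represented. By \ref{F3}, $y_1$ is positive and invertible, and $y_1^{-1}$ is the compression of $x^{-1}$ to $\cH_1\otimes\cL$. Compressing further to $\cL$ gives $E(y_1^{-1})=E(x^{-1})=c^{-1}$. The argument for $y_2$ is symmetric.
\end{proof}

\begin{proposition}[cf.\ \cite{Hasegawa}]\label{prop:pingpong}
Let $D$ be a \Cs-algebra containing $C$ unitally, and let $\pi_i\colon A_i\otimes C\to D$ be $\ast$-homomorphisms that restrict to the identity on $C$. Let $p_1,p_2\in D$ be projections which commute with $C$ and satisfy $p_1+p_2=1$ and
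\begin{equation}\label{eq:pingpong}
p_i\pi_i(y)p_i=E(y)p_i\qquad(y\in A_i\otimes C,\ i=1,2).
\end{equation}
Then $\pi_1$ and $\pi_2$ extend to a $\ast$-homomorphism $(A_1\star A_2)\otimes C\to D$.
\end{proposition}

\begin{proof}
Let $x_i,y_i,c$ be as in Lemma~\ref{lem:subordination}, and put $z_i:=\pi_i(y_i)$ and $q_i:=cp_i$. Then $q_i$ is self-adjoint, and \eqref{eq:pingpong} gives $q_iz_i^{-1}q_i=cE(y_i^{-1})cp_i=q_i$. Since $q_1+q_2=c$, we obtain
\[
\pi_1(x_1)+\pi_2(x_2)=\sum_{i=1}^2(z_i-q_i)=\sum_{i=1}^2(z_i-q_i)z_i^{-1}(z_i-q_i)\ge0 .
\]
Replacing $x_1$ by $x_1+\varepsilon$ and letting $\varepsilon\to0$, we see that $x_1+x_2\ge0$ implies $\pi_1(x_1)+\pi_2(x_2)\ge0$ for all self-adjoint $x_i\in A_i\otimes C$. Consequently
\[
x_1+x_2\longmapsto\pi_1(x_1)+\pi_2(x_2)
\]
is a well-defined unital positive map on the operator system $A_1\otimes C+A_2\otimes C$. It is completely positive, because the hypotheses pass to $M_k(C)=\cB(\cL^{\oplus k})\subseteq M_k(D)$ for every $k$.

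Represent $D$ faithfully on a Hilbert space $\cK$. By \ref{F1}, our map extends to a unital completely positive map $(A_1\star A_2)\otimes C\to\cB(\cK)$. By \ref{F2}, the extension is a $\ast$-homomorphism. Its range is generated by the ranges of $\pi_1$ and $\pi_2$, and so lies in $D$.
\end{proof}

\subsection{A criterion for complete selflessness}\label{subsec:criterion}

\begin{proposition}[cf.\ {\cite[Theorem C]{KP}}]\label{prop:criterion}
Let $(A,\omega)$ be a \Cs-probability space with $A\ne\mathbb C$, acting on its GNS space $\cH$ with cyclic vector $\Omega$. Suppose that there is a net of pairs $(p_\alpha,w_\alpha)$, with $p_\alpha\in\cB(\cH)$ a projection and $w_\alpha\in A$ a unitary, such that
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item $w_\alpha p_\alpha^\perp w_\alpha^*\le p_\alpha$ for all $\alpha$;
\item $\|p_\alpha ap_\alpha-\omega(a)p_\alpha\|\to0$ for all $a\in A$;
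\item $\|p_\alpha a\Omega\|\to0$ for all $a\in A$.
\end{enumerate}
Then $(A,\omega)$ is completely selfless. For any cofinal ultrafilter $\cU$, one may take $\theta$ to be $a\mapsto a$ on the first free factor and $a\mapsto[w_\alpha^*aw_\alpha]$ on the second.
\end{proposition}

\begin{proof}
Let $C=\cB(\cL)$ and $D:=\cB(\cH\otimes\cL)^{\cU}\supseteq(A\otimes C)^{\cU}$. The elements $p:=[p_\alpha\otimes1]$ and $w:=[w_\alpha\otimes1]$ commute with $C$. For $y\in A\otimes C$ put
\[
\pi_1(y):=y,\qquad\pi_2(y):=w^*yw .
\]
By (ii) we have $pyp=E(y)p$ for elementary tensors $y$, and hence for all $y\in A\otimes C$. By (i) we have $wp^\perp=pwp^\perp$, and therefore
\[
p^\perp\pi_2(y)p^\perp=p^\perp w^*(pyp)wp^\perp=E(y)p^\perp .
\]
Proposition~\ref{prop:pingpong}, with $p_1=p$ and $p_2=p^\perp$, now yields a $\ast$-homomorphism
\[
\theta_{\cL}\colon(A\star A)\otimes\cB(\cL)\longrightarrow(A\otimes\cB(\cL))^{\cU}
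\]
extending $\pi_1$ and $\pi_2$. Let $\theta\colon A\star A\to A^{\cU}$ be the map obtained for $\cL=\mathbb C$. Checking on generators shows that $\theta_{\cL}$ is the map induced by $\theta$. An arbitrary \Cs-algebra $C_0$ embeds into some $\cB(\cL)$, and $\theta_{\cL}$ then restricts to the required $\ast$-homomorphism $(A\star A)\otimes C_0\to(A\otimes C_0)^{\cU}$.

To see that $\theta$ preserves the states, take $\cL=\mathbb C$ and work on $\cH^{\cU}$. By (iii), $A\Omega$ lies in the range of $p^\perp$. For $a\in\ker\omega$, the operator $\pi_2(a)$ maps the range of $p^\perp$ into that of $p$, and $a$ maps the range of $p$ into that of $p^\perp$. Let $k\ge1$, let $a_0,a_k\in A$, and let $a_1,\dots,a_{k-1},b_1,\dots,b_k\in\ker\omega$. Then the vector
\[
\pi_2(b_1)a_1\pi_2(b_2)\cdots a_{k-1}\pi_2(b_k)a_k\Omega
\]
lies in the range of $p$, so it is orthogonal to $a_0^*\Omega$. Hence $\omega^{\cU}\circ\theta$ vanishes on every reduced operator that involves the second factor. It agrees with $\omega$ on the first factor, and so it equals $\omega\star\omega$. Finally, the kernel of $\theta$ is an ideal on which the GNS-faithful state $\omega\star\omega$ vanishes. Thus $\theta$ is injective.
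\end{proof}

\subsection{The projection and the unitary}\label{subsec:construction}

\begin{proposition}\label{prop:construction}
In the setting of Theorem~\ref{thm:main}, let $n\ge1$ and let $S\subseteq V\Gamma$ be a finite set containing $s,r_1,r_2$. Then there are a projection $p\in\cB(\cH_\Gamma)$ and a unitary $w\in\mathbf A_\Gamma$ such that $wp^\perp w^*\le p$ and
\[
pap=\omega_\Gamma(a)p,\qquad pa\Omega=0
\]
whenever $a$ is a product of $n$ elements of $\bigcup_{t\in S}A_t$.
\end{proposition}

\begin{proof}
Let $u\in A_s$ be an admissible unitary, and put $N:=2n+2$ and
\[
(u_1,\dots,u_N):=(\underbrace{u,v_1,\dots,u,v_1}_{n\text{ pairs}},u,v_2).
\]
The corresponding vertices $(s_1,\dots,s_N)=(s,r_1,\dots,s,r_1,s,r_2)$ form a walk in $S$, and
\begin{equation}\label{eq:marker}
\langle\hat u_j,\hat u_N\rangle=0\qquad(1\le j<N).
\end{equation}
As $\Gamma^c$ is connected, we can continue this walk to a walk $(s_1,\dots,s_m)$ such that $S\subseteq\{s_N,\dots,s_m\}$. Choose admissible unitaries $u_j\in A_{s_j}$ for $N<j\le m$, and define
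\[
g:=u_1\cdots u_m,\qquad p:=ge_{s_m}g^*,\qquad w:=gu_{m-1}g^* .
\]
By \eqref{eq:basic},
\[
u_{m-1}e_{s_m}^\perp u_{m-1}^*\le u_{m-1}e_{s_{m-1}}u_{m-1}^*\le e_{s_m},
\]
and conjugating by $g$ gives $wp^\perp w^*\le p$.

From now on $\eta$ and $\eta'$ denote tensors in $e_{s_m}\cH_\Gamma$. For $0\le k\le N$ we write
\[
\eta_k:=u_{k+1}\cdots u_m\eta=\hat u_{k+1}\otimes\cdots\otimes\hat u_m\otimes\eta ,
\]
and similarly for $\eta'$. The tensors $\eta_0=g\eta$ densely span the range of $p$ and have length at least $m>n$. The vector $a\Omega$ is a sum of tensors of length at most $n$, so $pa\Omega=0$. It remains to compute $pap$, which we do in three steps.

\smallskip
\emph{Step 1: The shifts are orthogonal.} We first observe that
\begin{equation}\label{eq:rigid}
\text{for $k<N$, the tensor $\eta_k$ starts with no vertex of $S$ other than $s_{k+1}$.}
\end{equation}
Indeed, any other $t\in S$ occurs in the walk $(s_{k+1},\dots,s_m)$, and its first occurrence there is preceded by a neighbour. For $k<N$, $t\in S$, $\gamma\in\cH_t^\circ$ and $\beta\in e_t\cH_\Gamma$, it follows that
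\begin{equation}\label{eq:peel}
\langle\eta'_k,\gamma\otimes\beta\rangle=\langle\hat u_{k+1},\gamma\rangle\,\langle\eta'_{k+1},\beta\rangle .
\end{equation}
For $t=s_{k+1}$ this is \eqref{eq:factor}, and for $t\ne s_{k+1}$ both sides vanish by \eqref{eq:rigid}.

If $k<l<N$, applying \eqref{eq:peel} $N-l$ times shows that $\langle\eta'_k,\eta_l\rangle$ has the factor $\langle\hat u_{N-(l-k)},\hat u_N\rangle$, which is zero by \eqref{eq:marker}. The case $k>l$ is symmetric, and for $k=l$ we use that the $u_j$ are unitary. Thus
\begin{equation}\label{eq:shifts}
\langle\eta'_k,\eta_l\rangle=\delta_{k,l}\langle\eta',\eta\rangle\qquad(0\le k,l<N).
\end{equation}

\smallskip
\emph{Step 2: The operator $a$ changes only the first $n$ legs.} We claim that if $a$ is a product of $k\le n$ elements of $\bigcup_{t\in S}A_t$, then
\begin{equation}\label{eq:head}
a\eta_0=\sum_\zeta\zeta\otimes\eta_k ,
\end{equation}
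where the finitely many tensors $\zeta$ do not depend on $\eta$, have length at most $2k$, and have all their letters in $S$.

This is trivial for $k=0$. For the induction step, let $k<n$, $t\in S$ and $b\in A_t$. Write a summand of \eqref{eq:head} as $\tilde\zeta\otimes\eta_{k+1}$ with $\tilde\zeta:=\zeta\otimes\hat u_{k+1}$. This summand starts with $t$ if and only if $\tilde\zeta$ does. For if it started with $t$ and the first $t$ lay beyond $\tilde\zeta$, then $\eta_k$ would start with $t\neq s_{k+1}$, contrary to \eqref{eq:rigid}. In either case \eqref{eq:factor} gives
\[
b(\tilde\zeta\otimes\eta_{k+1})=(b\tilde\zeta)\otimes\eta_{k+1}.
\]
Here $b\tilde\zeta$ is a sum of two tensors of length at most $2k+2$ with letters in $S$. This proves the claim.

\smallskip
\emph{Step 3: The compression is a scalar.} Take $k=n$ in \eqref{eq:head}, and let $\zeta$ be one of the tensors occurring there, of length $\ell\le2n<N$. Applying \eqref{eq:peel} $\ell$ times and then \eqref{eq:shifts}, we find a scalar $\lambda_\zeta$, depending only on $\zeta$, such that
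\[
\langle\eta'_0,\zeta\otimes\eta_n\rangle=\lambda_\zeta\langle\eta'_\ell,\eta_n\rangle=\lambda_\zeta\,\delta_{\ell,n}\langle\eta',\eta\rangle .
\]
Summing over $\zeta$ gives $\langle g\eta',ag\eta\rangle=\lambda\langle\eta',\eta\rangle$ with $\lambda$ independent of $\eta$ and $\eta'$. In other words, $pap=\lambda p$. The choice $\eta=\eta'=\Omega$ shows that $\lambda=\omega_\Gamma(g^*ag)$, and this equals $\omega_\Gamma(a)$ because $g$ lies in the centralizer of $\omega_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mathbf A_\Gamma$ contains a unitary of state zero, it is not $\mathbb C$. Direct the pairs $\alpha=(S,n)$ by inclusion of the sets and the usual order on the integers, and let $(p_\alpha,w_\alpha)$ be given by Proposition~\ref{prop:construction}. Condition (i) of Proposition~\ref{prop:criterion} holds by construction. If $a$ lies in the $\ast$-algebra generated by the $A_t$, the norms in (ii) and (iii) are zero for all large $\alpha$. By density, (ii) and (iii) hold for every $a\in\mathbf A_\Gamma$. Proposition~\ref{prop:criterion} completes the proof.
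\end{proof}

\begin{example}
In the setting of Theorem~\ref{thm:A} there are only two vertices, and we may take $m=N+1$. The unitaries are then
\[
w_n=g_nv_2g_n^*,\qquad\text{where }g_n=(uv_1)^nuv_2u .
\]
Thus, for $M=(A,\omega_A)\star(B,\omega_B)$ and any free ultrafilter $\cU$ on $\mathbb N$, the maps $x\mapsto x$ and $x\mapsto[w_n^*xw_n]$ define an embedding $M\star M\hookrightarrow M^{\cU}$ that witnesses complete selflessness. This holds even if $A$ and $B$ are not separable.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli, G. Patchell, \emph{Strict comparison in reduced group \Cs-algebras}, Invent. Math. 242 (2025), pp. 639--657.

\bibitem{Avitzour} D. Avitzour, \emph{Free products of \Cs-algebras}, Trans. Amer. Math. Soc. 271 (1982), no. 2, pp. 423--435.

\bibitem{BO} N. Brown, N. Ozawa, \emph{\Cs-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, American Mathematical Society, Providence, RI, 2008.

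\bibitem{CF} M. Caspers, P. Fima, \emph{Graph products of operator algebras}, J. Noncommut. Geom. 11 (2017), no. 1, pp. 367--411.

\bibitem{DHR} K. J. Dykema, U. Haagerup, M. R{\o}rdam, \emph{The stable rank of some free product \Cs-algebras}, Duke Math. J. 90 (1997), no. 1, pp. 95--121.

\bibitem{FKOP} F. Flores, M. Klisse, M. \'O Cobhthaigh, M. Pagliero, \emph{Selfless reduced free products and graph products of \Cs-algebras}, (2025), arXiv:2510.24675.

\bibitem{GKPT} D. Gao, S. Kunnawalkam Elayavalli, G. Patchell, L. Teryoshin, \emph{Selfless reduced amalgamated free products and HNN extensions}, (2026), arXiv:2604.06982.

\bibitem{Hasegawa} K. Hasegawa, \emph{Bass--Serre trees of amalgamated free product \Cs-algebras}, Int. Math. Res. Not. IMRN (2019), arXiv:1609.08837.

\bibitem{HKPR} B. Hayes, S. Kunnawalkam Elayavalli, G. Patchell, L. Robert, \emph{Selfless inclusions of \Cs-algebras}, (2025), arXiv:2510.13398.

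\bibitem{KP} M. Klisse, M. Pagliero, \emph{A new characterisation of selflessness}, (2026), arXiv:2610.32395.

\bibitem{Lehner} F. Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. 121 (1999), no. 3, pp. 453--486.

\bibitem{Lenczewski} R. Lenczewski, \emph{Decompositions of the free additive convolution}, J. Funct. Anal. 246 (2007), no. 2, pp. 330--365.

\bibitem{Ozawa} N. Ozawa, \emph{Proximality and selflessness for group \Cs-algebras}, (2025), arXiv:2508.07938.

\bibitem{Pisier} G. Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on \Cs-norms}, J. Operator Theory 35 (1996), no. 2, pp. 317--335.

\bibitem{Robert} L. Robert, \emph{Selfless \Cs-algebras}, Adv. Math. 478 (2025), article 110409.

\bibitem{Voiculescu} D. Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Int. Math. Res. Not. (2000), no. 2, pp. 79--106.

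\end{thebibliography}

\end{document}
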